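# Solving Dependency Quantified Boolean Formulas with Few Existential Variables Is Ackermannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependency quantified Boolean formulas (DQBF) extend QBF by letting each existential variable list the universal variables on which it may depend. Evaluating them is a standard NEXP-complete problem. Eriksson et al. (IJCAI 2024) proved that QBF in conjunctive normal form is fixed-parameter tractable (FPT) in the number $k$ of existential variables plus the clause size $d$, with a doubly exponential dependence on $k$. They asked for an extension to DQBF.

We give this extension and determine its exact cost. Let $A_2(k)=2^k$, $A_3(k)=\mathrm{tower}(k)$, $A_4(k),\dots$ be the Ackermann hierarchy. We show that DQBF has a kernel with $A_{d-1}(O(k))$ variables, and that for $d\ge4$ it can be solved in time $A_{d-1}(O(k))\cdot|\Phi|$. We then prove, *with no complexity assumption*, that both bounds are optimal up to the constant in front of $k$. Even with four existential variables, no FPT algorithm has a primitive recursive dependence on $d$.

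## 1 Introduction

A *dependency quantified Boolean formula* (DQBF) has the form
$$\Phi=\forall X\ \exists y_1(D_1)\dots\exists y_k(D_k).\ \phi,\qquad D_i\subseteq X.$$
It is true if each $y_i$ can be replaced by a function of $D_i$ so that $\phi$ becomes a tautology. Ordinary QBF is the case where the sets $D_i$ form a chain. Without this restriction one can model several agents acting on different partial information, which has applications in verification and synthesis [18]. The price is NEXP-completeness [14]. We write DQBFSAT for the evaluation problem when $\phi$ is in conjunctive normal form (CNF), and $d$-DQBFSAT when clauses have at most $d$ literals.

Few parameters are known to make such problems *fixed-parameter tractable* (FPT). Ganian et al. [10] began the parameterized study of DQBF, using structural parameters. For QBF, Eriksson et al. [5] found that the number $k$ of existential variables and the clause size $d$ suffice, and obtained the running time $(2^kd)^{O(2^kd)}|\phi|$. Grigorjew and Lampis [11] showed that a doubly exponential dependence on $k$ is necessary for $d=4$ under the exponential-time hypothesis. That hypothesis has since been reported to be false (see the account in [12]), which adds to the value of unconditional lower bounds.

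For DQBF, the parameter $k$ alone does not help. Three existential variables give NEXP-completeness for general matrices [9], and six do so for CNF matrices with no bound on the clause size [3]. Eriksson et al. [5] proposed extending their algorithm to DQBF, and expected that only its first step, the elimination of existential quantifiers, would have to change.

In this paper we show that the problem is indeed FPT, but at an unavoidable cost far beyond that of QBF. Let $A_i$ be the $i$-th function of the Ackermann hierarchy. For every $d\ge4$, the optimal parameter dependence for $d$-DQBFSAT is
$$A_{d-1}(\Theta(k)),$$
where the hidden constants do not depend on $d$. Clauses of size four require a tower of exponentials of height $\Theta(k)$, and each further literal costs one more level of the hierarchy. Non-elementary parameter dependence is familiar from model checking, where it was established under complexity assumptions [8]. Our lower bounds use only the time hierarchy theorems.

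After the definitions in Section 2, we give the algorithm in Section 3. It fixes all but $A_{d-1}(15k)$ universal variables in a way that is optimal for the universal player, whatever the dependency sets are. The idea of fixing all but boundedly many universal variables appears, for QBF, in the *elimination of guarded universal sets* of Eriksson et al. [6]. Our procedure repeatedly finds either a large sunflower or a small hitting set, as do the algorithms in [1, 11]. It finishes with a matching argument, which saves one level of the hierarchy and makes the bound tight. Section 4 extends the algorithm to finite domains.

Section 5 contains the main construction. It encodes instances of size about $A_{d-1}(\kappa)$ of a NEXP-complete problem with $O(\kappa)$ existential variables and clauses of size $d$. From [11] we take the idea of letting the universal player write pointers in unary and checking them with a smaller construction. Their recursion spends new existential variables at every level. We show that three overlapping dependency sets allow the *same* existential variables to serve all levels. Besides the matching lower bounds (Theorem 13), this has two consequences in terms of the inverse Ackermann function $\alpha$.

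- For every sufficiently large fixed $k$, DQBFSAT is in P for clause size $\alpha(|\Phi|)-2$ and NEXP-complete for clause size $\alpha(|\Phi|)$ (Corollary 14).
- DQBFSAT is NEXP-complete with four existential variables and clause size $O(\alpha(|\Phi|))$ (Theorem 15). This strengthens the result of [3] in both parameters.

We conclude with open questions in Section 6.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $f^{(t)}$ for the $t$-fold iterate of $f$.

**Computational Complexity.** A problem is FPT if it can be solved in time $f(k)|I|^{O(1)}$ for a computable $f$. A *kernel* is an equivalent instance, computed in polynomial time, whose size is bounded by a computable function of the parameter [4]. The time hierarchy theorems give $\mathrm P\ne\mathrm{NEXP}$ and $\mathrm{NEXP}\not\subseteq\mathrm{NTIME}(2^n)$ [17].

The *Ackermann hierarchy* is defined on positive integers by $A_1(n)=2n$ and $A_{i+1}(n)=A_i^{(n)}(1)$. Thus $A_2(n)=2^n$, and $A_3(n)$ is a tower of $n$ twos. The value $A_i(n)$ is at least $2n$, strictly increasing in $n$, and nondecreasing in $i$. Moreover,
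$$A_{i+1}(n+1)=A_i(A_{i+1}(n)),\qquad A_{i+1}(3)=A_i(4).\tag{1}$$
Hence raising the argument of $A_i$ by one at least doubles its value if $i\ge2$, and at least exponentiates it if $i\ge3$. Every primitive recursive function of one argument is eventually bounded by some $A_i$ (see [16]). We put $\alpha(n)=\min\{i:A_i(3)\ge n\}$.

**Dependency Quantified Boolean Formulas.** A clause is a set of literals without a complementary pair, and a CNF is a set of clauses. A *term* is a conjunction of literals. An $r$-DNF is a disjunction of terms with at most $r$ literals each.

Let $\Phi$ be as in the introduction, with $Y=\{y_1,\dots,y_k\}$. A *model* of $\Phi$ is a tuple of functions $f_i:\{0,1\}^{D_i}\to\{0,1\}$ such that every assignment to $X$, extended by $y_i=f_i$, satisfies the *matrix* $\phi$. The formula is *true* if it has a model. By guessing truth tables, this can be decided in nondeterministic time $2^{O(|\Phi|)}$.

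For a partial assignment $\beta$ to $X$, we obtain $\phi[\beta]$ by deleting satisfied clauses and falsified literals. The formula $\Phi[\beta]$ has matrix $\phi[\beta]$, and the assigned variables are removed from $X$ and from every $D_i$.

## 3 Algorithms for DQBFSAT

Let $\Phi$ be an instance of $d$-DQBFSAT with $d\ge2$ and $k\ge1$. A clause without existential literals makes $\Phi$ false, so we assume that there is none. Call a partial assignment $\beta$ to $X$ *dominant* if every clause of $\phi$ includes a clause of $\phi[\beta]$. This notion does not refer to the dependency sets.

**Lemma 1.** *If $\beta$ is dominant, then $\Phi$ is true if and only if $\Phi[\beta]$ is true. Moreover, every model of $\Phi[\beta]$ is a model of $\Phi$.*

*Proof.* Substituting $\beta$ into a model of $\Phi$ gives a model of $\Phi[\beta]$. Conversely, view a model of $\Phi[\beta]$ as a tuple of functions that ignore the assigned variables. These functions respect the dependency sets and always satisfy $\phi[\beta]$. By dominance, they always satisfy $\phi$. ∎

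To find a dominant assignment, we maintain a list $\mathcal K$ of *cores*, a set $S$ of variables, and a counter $N$. Every core is a subset of some clause. Put $c=2d^2$. Initially, $\mathcal K$ consists of the sets $\{\ell\}$ for all existential literals $\ell$ occurring in $\phi$, while $S=Y$ and $N=N_0:=\max\{2k,c\}$.

If $K\subseteq C\in\phi$, then $C\setminus K$ is a *petal* of $K$. Petals are *disjoint* if they share no variable. The *rank* of a core $K$ is $0$ if $K\in\phi$, and $d-|K|$ otherwise. So the petals of a core of rank $r\ge1$ are nonempty and have at most $r$ literals. We apply the following rule for as long as possible.

> **Split.** For a core $K$ of rank at least 2, greedily compute a maximal family of pairwise disjoint petals. If it has fewer than $dN$ members, let $U$ be its set of variables and do the following. Replace $K$ by all sets $K\cup\{\ell\}$ such that $\ell$ is a literal over $U$ that lies in a petal of $K$. Add $U$ to $S$, and increase $N$ by the number of new cores.

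By maximality, every petal of $K$ has a variable in $U$. Each variable of $U$ yields one or two new cores. Hence three invariants hold throughout:

1. every clause includes a core;
2. $S$ contains $Y$ and all variables of all cores;
3. $|S|\le N$ and $|\mathcal K|\le N$.

A split increases $N$ by at least $1$ and at most $2(d-1)dN$, so it multiplies $N$ by at most $c$. The *rank* of a split is the rank of $K$. All new cores have smaller rank.

**Lemma 2.** *At all times, $2N\le A_{d-1}(15k)$.*

*Proof.* We count in the manner of length bounds for controlled bad sequences [7]. Define
$$h_1(M)=cM,\qquad h_r(M)=h_{r-1}^{(cM+1)}(M).$$
Consider consecutive splits, all of which except possibly the first have rank at most $r$. We claim that if the counter is at most $M$ before them, then it is at most $h_r(M)$ after them.

For $r=1$ there is only one split. Let $r\ge2$. After the first split there are at most $cM$ cores. The later splits create no core of rank $r$, so at most $cM$ of them have rank $r$. Cutting the sequence before each of these gives at most $cM+1$ pieces, and the claim for $r-1$ applies to each piece. This proves the claim.

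If $d=2$, no split occurs and $2N_0\le16k$. Let $d\ge3$. At most $2k$ splits have rank $d-1$, and the first split is one of them. Therefore
$$N\le h_{d-2}^{(2k)}(N_0).$$
For $d=3$ this gives $2N\le36k\cdot18^{2k}\le2^{15k}$.

Now let $d\ge4$, so that $c\ge32$. We show that for $r\ge2$ and $M\ge c$,
$$h_r(M)\le A_r(M^3)\le A_r^{(2)}(M).$$
The second inequality holds because $M^3\le2^M$. For the first, we have $h_2(M)=c^{cM+1}M\le M^{M^2+2}\le2^{M^3}$. For $r\ge3$, induction and $M\le A_{r-1}^{(M)}(1)$ give
$$h_r(M)\le A_{r-1}^{(2cM+2)}(M)\le A_r(2cM+M+2)\le A_r(M^3).$$
Finally, $A_3(4)=65536$ and $A_{i+1}(4)\ge2A_i(4)$, so $c\le A_{d-1}(4)$ and $N_0\le A_{d-1}(k+3)$. Thus
$$N\le A_{d-2}^{(4k)}\bigl(A_{d-1}(k+3)\bigr)=A_{d-1}(5k+3),$$
and $2N\le A_{d-1}(5k+4)\le A_{d-1}(15k)$. ∎

In particular, the procedure terminates. We handle the cores of rank one together, by a matching.

**Lemma 3.** *If no split applies, one can compute a dominant assignment that leaves at most $2N$ universal variables unassigned.*

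*Proof.* Form a bipartite graph between the cores of rank one and the variables outside $S$. Join $K$ to $x$ if $\{x\}$ or $\{\bar x\}$ is a petal of $K$. By Kőnig's theorem, we can compute a matching and a vertex cover $Q$ that consists of exactly one endpoint of each matching edge. Let $S'$ consist of $S$ and the variables in $Q$. Then $|S'|\le2N$.

For each core in $Q$, select a petal on the variable matched to it. These variables are distinct and lie outside $S'$.

Next, for each core of rank at least two in turn, select a petal that avoids $S'$ and all petals selected so far. Apart from $S$, we must avoid at most one variable for each core of rank one, and at most $d-1$ variables for each earlier core of higher rank. The total is at most $N+(d-1)(N-1)<dN$. Since the core has at least $dN$ disjoint petals, a suitable petal exists.

Let $\beta$ be an assignment to $X\setminus S'$ that falsifies all selected petals. To see that it is dominant, take $C\in\phi$ and a core $K\subseteq C$. No variable of $K$ is assigned. If $K$ has rank zero or has a selected petal, then $K\in\phi[\beta]$. Otherwise $K$ has rank one and $K\notin Q$, so all its neighbours lie in $Q$. Then all variables of $C$ lie in $S'$, and $C\in\phi[\beta]$. ∎

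**Theorem 4.** *DQBFSAT has a kernel with at most $B=A_{d-1}(15k)$ universal variables, $k$ existential variables, and clauses of size at most $d$. It can be computed in time $\min\{|\Phi|^{O(1)},\,B^{O(1)}|\Phi|\}$.*

*Proof.* Apply splits, but stop and return $\Phi$ if $N\ge|X|$. In that case $|X|\le B$ by Lemma 2. Otherwise return $\Phi[\beta]$ for the assignment of Lemma 3. This is correct by Lemma 1.

There are at most $N$ splits, and each is found with one pass over $\phi$ per core. The matching needs at most $N$ augmentations in a graph with at most $N|\phi|$ edges. The total time is $N^{O(1)}|\Phi|$. We have $N\le B$, and the stopping rule keeps $N$ polynomial in $|\Phi|$. ∎

For $d\ge3$ the entire kernel has size $A_{d-1}(O(k))$, since it has at most $(2B+2k+1)^d$ clauses.

**Theorem 5.** *DQBFSAT is FPT parameterized by $k+d$. For $d\ge4$ it can be solved in time $A_{d-1}(O(k))\cdot|\Phi|$, with a hidden constant independent of $d$. For $d=3$ it can be solved in deterministic time $2^{2^{2^{O(k)}}}|\Phi|$ and in nondeterministic time $2^{2^{O(k)}}|\Phi|$.*

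*Proof.* A model of the kernel is described by at most $k2^B$ bits and can be verified in time $2^{O(B)}$. So the kernel can be decided in nondeterministic time $2^{O(B)}$ and in deterministic time $2^{2^{O(B)}}$. For $d\ge4$, the latter is at most $A_{d-1}(15k+O(1))$ by (1). ∎

## 4 The DQCSP Problem

In the *dependency quantified constraint satisfaction problem* (DQCSP), each variable ranges over its own nonempty finite domain, and the matrix is a conjunction of constraints given by tables. Models are defined as before. The binary encoding used for QCSP in [5] also works here.

**Theorem 6.** *DQCSP is FPT parameterized by the number $k$ of existential variables, the maximum domain size $q$, and the maximum arity $r$.*

*Proof.* Let $b=\max\{1,\lceil\log_2q\rceil\}$. Represent each variable $z$ by $b$ Boolean variables with the same quantifier, and fix a surjection $\delta_z$ from $\{0,1\}^b$ onto the domain of $z$. The bits of an existential variable depend on all bits of the variables in its dependency set. For each constraint, add one clause excluding each assignment to the bits of its variables that decodes to a violating tuple.

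Composing with the maps $\delta_z$ and with fixed right inverses translates models in both directions. The resulting formula has $kb$ existential variables and clauses of size at most $rb$, so Theorem 5 applies. ∎

## 5 Lower Bounds

We reduce from the following problem. The *size* $n$ of an instance is its number of inputs and gates.

> **Succinct 3-Colouring**
>
> *Instance:* A Boolean circuit $E(x,x')$ of fan-in at most two, where $x$ and $x'$ have $\lambda$ bits each.
>
> *Question:* Can $\{0,1\}^\lambda$ be coloured with three colours so that $x$ and $x'$ have different colours whenever $E(x,x')=1$?

**Theorem 7 ([13]).** *Succinct 3-Colouring is NEXP-complete.*

To express this problem as a DQBF, we need implications whose premise is a large CNF over universal variables, such as "$x=x'$". We will force an existential variable $p$ to be true whenever such a CNF holds.

The universal player will supply a *pointer*, and short clauses will check the part of the CNF that it points to. However, the pointer must be well formed, and this is itself a large CNF condition. We therefore arrange pointers in blocks of doubling size, and let each block verify the next one.

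Fix $d\ge3$, $\kappa\ge1$, and a CNF $\Psi$ on variables $W$ with $m$ clauses, where $1\le m\le A_{d-1}(\kappa)$.

**Pointers.** Consider the ordered tree whose nodes are numbered $0,1,2,\dots$ in preorder and which is generated as follows. The root has $\kappa$ children. A node $t\ge1$ of depth less than $d-2$ has $2^t$ children. Nodes of depth $d-2$ are leaves.

**Lemma 8.** *The tree is finite, and its last node $t^*$ satisfies $2^{t^*}\ge A_{d-1}(\kappa)$.*

*Proof.* Put $f_0(t)=t+1$ and $f_i(t)=f_{i-1}^{(2^t)}(t+1)$. By induction on $i$, the subtree of a non-root node $t$ at depth $d-2-i$ uses exactly the numbers $t,\dots,f_i(t)-1$. Hence $t^*+1=f_{d-3}^{(\kappa)}(1)$. For $d=3$ this gives $t^*=\kappa$, as required.

For $i\ge1$ we have $f_i(t)\ge A_{i+1}(t)$. Indeed, $f_1(t)>2^t$, and for $i\ge2$ induction gives $f_i(t)\ge A_i^{(2^t)}(t+1)\ge A_i^{(t)}(1)$. So for $d\ge4$ we obtain $2^{t^*}\ge t^*+1\ge A_{d-2}^{(\kappa)}(1)=A_{d-1}(\kappa)$. ∎

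Let $\tau$ be the least positive integer with $2^\tau\ge m$. By Lemma 8, $\tau\le t^*$. From now on we keep only the nodes $0,\dots,\tau$, which can be generated in polynomial time.

For $t\in[\tau]$ put $L_t=\kappa2^t$. A *pointer* is a pair $(t,j)$ with $t\in[\tau]$ and $j\in[L_t]$. There are at most $4\kappa m$ pointers. A *register* is a set of variables consisting of $g_t$ for each $t\in[\tau]$, and $e_{t,j}$ and $s_{t,j}$ for each pointer. Let $\Theta_t$ be the following CNF over a register:

- **(a)** $g_u$ for all $u\in[t]$;
- **(b)** $\bar g_u$ for all nodes $u>t$ whose parent is at most $t$;
- **(c)** $\bar e_{u,j}$ for all pointers $(u,j)$ with $u<t$;
- **(d)** $e_{t,1}\vee\dots\vee e_{t,L_t}$, and $e_{t,j}\to s_{t,j}$ for all $j$, and $s_{t,j-1}\to s_{t,j}$ and $s_{t,j-1}\to\bar e_{t,j}$ for all $j>1$.

Group (d) is the sequential encoding [19] of the statement that exactly one $e_{t,j}$ is true. Group (b) has at most $\kappa+2+4+\dots+2^t\le2L_t$ clauses. The four groups thus have at most $L_t$, $2L_t$, $L_t$ and $3L_t$ clauses, respectively. Consequently,
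$$\Theta_{t+1}\text{ has at most }14L_t\text{ clauses.}\tag{2}$$

An assignment to a register *names* $(t,j)$ if it satisfies $\Theta_t\wedge e_{t,j}$. Let $T_{t,j}$ be the conjunction of $e_{t,j}$ and the variables $g_u$, where $u$ ranges over the non-root nodes on the path from the root to $t$, including $t$. This term has at most $d-1$ literals.

**Lemma 9.** *Every pointer is named by some assignment. If $z$ names $(t,j)$, then $z$ satisfies $T_{u,i}$ if and only if $(u,i)=(t,j)$.*

*Proof.* To name $(t,j)$, set $g_1,\dots,g_t$, $e_{t,j}$, and all $s_{t,i}$ with $i\ge j$ to 1, and set everything else to 0.

Suppose that $z$ names $(t,j)$. It satisfies $T_{t,j}$ by (a). For any other pointer $(u,i)$ with $u\le t$, it falsifies $e_{u,i}$ by (c) or (d). If $u>t$, let $u'$ be the first node greater than $t$ on the path from the root to $u$. Its parent is at most $t$, so (b) falsifies the literal $g_{u'}$ of $T_{u,i}$. ∎

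**Scanning.** The universal variables are $W$ and three registers $Z^1,Z^2,Z^3$. Superscripts on $g$, $e$, $T$ and $\Theta$ indicate the register. For $b\in[3]$ and $t\in[\tau]$, define the CNF
$$\Gamma^b_t=\begin{cases}\Theta^b_{t+1}&\text{if }t<\tau,\\ \Psi&\text{if }t=\tau\text{ and }b=3,\\ \{\emptyset\}&\text{if }t=\tau\text{ and }b\ne3.\end{cases}$$
By (2) and $m\le L_\tau$, we can list all clauses of $\Gamma^b_t$, with repetitions, as $C^b_{t,j,i}$ for $j\in[L_t]$ and $i\in[14]$. For $a'\ne a\ne b$, define the following *tests*:
$$\mathrm{first}_a=\bigvee_tT^a_{t,1},\qquad\mathrm{last}_a=\bigvee_{t<\tau}T^a_{t,L_t},$$
$$\mathrm{check}_{a,b}=\bigwedge_{i\in[14]}\ \bigvee_{(t,j)}\ \bigvee_{\ell\in C^b_{t,j,i}}\bigl(T^a_{t,j}\wedge\ell\bigr),$$
$$\mathrm{next}_{a,a'}=\Bigl(\bigvee_{t,\ j<L_t}T^a_{t,j}\wedge e^{a'}_{t,j+1}\Bigr)\wedge\Bigl(\bigvee_{t,\ j<L_t}T^{a'}_{t,j+1}\wedge e^a_{t,j}\Bigr).$$

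Suppose that $Z^a$ names $(t,j)$. By Lemma 9:

- $\mathrm{first}_a$ holds exactly when $j=1$;
- $\mathrm{last}_a$ holds exactly when $j=L_t$ and $t<\tau$;
- $\mathrm{check}_{a,b}$ holds exactly when the fourteen clauses $C^b_{t,j,i}$ hold.

Suppose also that $Z^{a'}$ names $(t',j')$. Then $\mathrm{next}_{a,a'}$ holds exactly when $(t',j')=(t,j+1)$. Indeed, its first conjunct says that $j<L_t$ and $e^{a'}_{t,j+1}=1$, which implies $t\ge t'$ by (c). Its second conjunct likewise implies $t'\ge t$. So $t=t'$, and (d) gives $j'=j+1$. The converse is immediate.

We introduce ten existential variables:

- $v_a$ for $a\in[3]$, with dependency set $Z^a\cup W$;
- $r_{a,b}$ for distinct $a,b\in[3]$, with dependency set $Z^a\cup Z^b\cup W$;
- $p$, with dependency set $Z^3\cup W$.

The matrix consists of the following rules, for all choices with $\{a,a',b\}=[3]$:
$$\begin{aligned}
&\text{(R1)}&\Theta^a_1&\to v_a,\\
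&\text{(R2)}&v_a\wedge\mathrm{first}_a\wedge\mathrm{check}_{a,b}&\to r_{a,b},\\
&\text{(R3)}&r_{a,b}\wedge v_{a'}\wedge\mathrm{next}_{a,a'}\wedge\mathrm{check}_{a',b}&\to r_{a',b},\\
&\text{(R4)}&r_{a,b}\wedge\mathrm{last}_a&\to v_b,\\
&\text{(R5)}&r_{1,3}\wedge T^1_{\tau,L_\tau}&\to p.
\end{aligned}$$
The variable $v_a$ certifies that $Z^a$ is well formed. The variable $r_{a,b}$ records the progress of a scan, during which the pointer alternates between the two registers other than $Z^b$.

**Lemma 10.**

1. *In every model of (R1)–(R5), the variable $p$ is true whenever $\Psi$ is true.*
2. *There is a model in which $p$ equals the truth value of $\Psi$, and in which $v_1$, $v_2$, $r_{1,2}$ and $r_{2,1}$ ignore $W$.*

*Proof.* For (1), fix a model and an assignment $w$ to $W$. We omit $w$ from the arguments of all functions. We prove the following for $t=1,\dots,\tau$.

> $(*_t)$ For all $a\in[3]$ and all assignments $z$ satisfying $\Theta_t$, we have $v_a(z)=1$.

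Rule (R1) gives $(*_1)$. Assume $(*_t)$. Fix $b\in[3]$ and an assignment $z'$ to $Z^b$ which, together with $w$, satisfies $\Gamma^b_t$. For each $j\in[L_t]$, choose an assignment $z_j$ that names $(t,j)$. We claim that
$$r_{a,b}(z_j,z')=1\quad\text{for both }a\ne b\text{ and all }j\in[L_t].$$
For $j=1$, apply (R2) with $Z^a=z_1$ and $Z^b=z'$. To pass from $j$ to $j+1$, apply (R3) with $Z^a=z_j$, $Z^{a'}=z_{j+1}$ and $Z^b=z'$, for both orders of $a$ and $a'$. The premises on $v$ hold by $(*_t)$, and the checks hold by the choice of $z'$. This proves the claim.

If $t<\tau$, then (R4) with $Z^a=z_{L_t}$ gives $v_b(z')=1$. As $z'$ was an arbitrary assignment satisfying $\Theta_{t+1}$, this proves $(*_{t+1})$. If $t=\tau$ and $w$ satisfies $\Psi$, then the claim applies to $b=3$ and every $z'$. Rule (R5) then gives $p(z')=1$ for every $z'$.

For (2), let $v_a$ be true exactly when $Z^a$ names a pointer. Let $r_{a,b}$ be true exactly when $Z^a$ names a pointer $(t,j)$ and all clauses $C^b_{t,j',i}$ with $j'\le j$ hold. Let $p=\Psi$. These functions respect the dependency sets, and only $r_{1,3}$, $r_{2,3}$ and $p$ use $W$.

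Rules (R1)–(R3) hold by the meaning of the tests. The premise of (R4) implies $\Theta^b_{t+1}$ for some $t<\tau$, so $Z^b$ names a pointer. The premise of (R5) implies $\Psi$. ∎

**Lemma 11.** *Rules (R1)–(R5), together with a constant number of further clauses of constant size, can be converted in polynomial time into a CNF with clauses of size at most $d$ and $O(\kappa)$ new existential variables. The models of the new formula restrict to exactly the models of the old one. The hidden constant does not depend on $d$ or $\Psi$.*

*Proof.* Each test is a conjunction of at most fourteen DNFs. In each of these DNFs, every term has at most $d$ literals and contains $g^a_u$ for some child $u$ of the root, with the same register $a$ throughout. So the DNF can be written as $\bigvee_u(g^a_u\wedge\Delta_u)$, with at most $\kappa$ disjuncts and with each $\Delta_u$ a $(d-1)$-DNF. The formula $\Theta_1$ has $O(\kappa)$ literal occurrences.

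The negation of the matrix is therefore computed by a circuit with $O(\kappa)$ binary $\wedge$- and $\vee$-gates, whose inputs are literals and $O(\kappa)$ many $(d-1)$-DNFs. We apply the one-sided clause translation of [15]. For each gate and each DNF, introduce an existential variable $q$ that depends on all universal variables. Add the following clauses:

- $T\to q$ for each term $T$ of a DNF;
- $q'\wedge q''\to q$ for an $\wedge$-gate with inputs $q',q''$;
- $q'\to q$ and $q''\to q$ for an $\vee$-gate with inputs $q',q''$;
- $\bar q$ for the output gate.

All clauses have size at most $d$. In any model, each $q$ is true whenever its gate or DNF is true, so the circuit outputs 0. Conversely, a model of the old formula extends by giving each $q$ the value of its gate or DNF. ∎

**Theorem 12.** *There are a constant $\gamma$ and an algorithm with the following property. Given an instance of Succinct 3-Colouring of size $n$, and integers $d\ge3$ and $\kappa\ge1$ with $A_{d-1}(\kappa)\ge4n$, it computes an equivalent instance of $d$-DQBFSAT with at most $\gamma\kappa$ existential variables. Its running time is polynomial in $n+d+\kappa$.*

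*Proof.* Let $W$ consist of the bits of $x$ and $x'$, one variable for each gate of $E$, and a variable $\sigma$. Let $\Psi$ state that the gate variables hold the correct values, that $x=x'$ if $\sigma=0$, and that $E$ outputs 1 if $\sigma=1$. This takes at most $3n+1\le4n$ clauses.

Build (R1)–(R5) for $\Psi$. We add two copies of a colouring, as is usual in encodings into DQBF (cf. [2]). Introduce existential variables $c_1,c_2,c_3$ that depend on $x$, and $c'_1,c'_2,c'_3$ that depend on $x'$. For $i\in[3]$, add the clauses
$$\text{(C1)}\ \ c_1\vee c_2\vee c_3,\qquad\text{(C2)}\ \ p\wedge\bar\sigma\wedge c_i\to c'_i,\qquad\text{(C3)}\ \ p\wedge\sigma\wedge c_i\to\bar c'_i.$$

Given a proper colouring, take the model of Lemma 10(2), and let both $c_i$ and $c'_i$ be the indicator function of colour $i$. This satisfies (C1)–(C3).

Conversely, take a model, and give each $x$ a colour $i$ with $c_i(x)=1$. This is possible by (C1). By Lemma 10(1) and (C2), $c_i(x')=1$ implies $c'_i(x')=1$ for every $x'$. By Lemma 10(1) and (C3), $E(x,x')=1$ and $c_i(x)=1$ imply $c'_i(x')=0$. So the colouring is proper.

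Lemma 11 converts the formula into the required form. ∎

We can now match Theorems 4 and 5.

**Theorem 13.** *There is a constant $\varepsilon>0$ such that the following hold unconditionally for every fixed $d\ge3$.*

1. *$d$-DQBFSAT cannot be solved in time $A_{d-1}(\lceil\varepsilon k\rceil)\cdot|\Phi|^{O(1)}$.*
2. *$d$-DQBFSAT has no kernel of size $A_{d-1}(o(k))$.*

*Moreover, 3-DQBFSAT cannot be solved in time $2^{2^{o(k)}}|\Phi|^{O(1)}$, even nondeterministically.*

*Proof.* Apply Theorem 12 with the least $\kappa$ such that $A_{d-1}(\kappa)\ge4n$. We can find $\kappa$ in polynomial time by cutting off the recursion at $4n$. Then $2\le\kappa=O(\log n)$, $k\le\gamma\kappa$, and $A_{d-1}(\kappa-1)<4n$.

Put $\varepsilon=1/(2\gamma)$. Then $\lceil\varepsilon k\rceil\le\kappa-1$. So an algorithm as in (1) would solve Succinct 3-Colouring in polynomial time, contradicting $\mathrm P\ne\mathrm{NEXP}$.

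A kernel as in (2) would have size $n^{o(1)}$. For $d=3$ this follows from $\kappa=O(\log n)$. For $d\ge4$ and large $n$, it follows from $A_{d-1}(\kappa-2)\le\log_2A_{d-1}(\kappa-1)$. Guessing a model of the kernel would then solve Succinct 3-Colouring in nondeterministic time $2^{n^{o(1)}}$. An algorithm as in the last statement would do the same. By Theorem 7, this would imply $\mathrm{NEXP}\subseteq\mathrm{NTIME}(2^n)$, a contradiction. ∎

The same function also governs the models themselves. By Lemmas 1–3, a true formula has a model whose functions together read at most $A_{d-1}(15k)$ variables. For the converse, let $\Psi$ be a conjunction of $A_{d-1}(\kappa)$ variables, apply Lemma 11, and add the clause $p\to w$ for each $w\in W$. The result is true and has $O(\kappa)$ existential variables. In each of its models, $p=\Psi$ depends on all of $W$.

Next we fix $k$ and let the clause size grow.

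**Corollary 14.** *For every fixed $k\ge4\gamma$, DQBFSAT with at most $k$ existential variables is in P for clause size at most $\alpha(|\Phi|)-2$, and NEXP-complete for clause size at most $\alpha(|\Phi|)$.*

*Proof.* For hardness, apply Theorem 12 with $\kappa=4$ and $d=\max\{3,\alpha(4n)\}$. This is allowed because $A_{d-1}(4)=A_d(3)\ge4n$. Pad the formula with unused universal variables until $d\le\alpha(|\Phi|)$.

For the upper bound, let $C$ be the constant hidden in Theorem 5, and suppose that $d\le\alpha(|\Phi|)-2$. For all but finitely many $d$ we have $Ck\le A_d(3)$. In that case, (1) gives
$$A_{d-1}(Ck)\le A_{d-1}(A_d(3))=A_{d+1}(3)<|\Phi|,$$
so the algorithm takes quadratic time. For the remaining values of $d$, it takes linear time. ∎

Last, we reduce the number of existential variables to four, at the cost of a constant factor in the clause size. We merge existential variables by means of universal selector variables, a familiar device in this area (cf. [9]).

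**Theorem 15.** *DQBFSAT with four existential variables and clause size $O(\alpha(|\Phi|))$ is NEXP-complete. For no primitive recursive function $f$ can DQBFSAT with four existential variables be solved in time $f(d)\cdot|\Phi|^{O(1)}$.*

*Proof.* Take $\kappa=4$ and $d_0=\max\{3,\alpha(4n)\}$. Build the formula of Theorem 12 for $\kappa$ and $d_0$, but stop before applying Lemma 11. It has sixteen existential variables. Each premise in (R2)–(R5) contains at most sixteen $d_0$-DNFs, and $\Theta_1$ has constantly many variables. Multiplying out therefore gives a CNF of polynomial size with clauses of size $O(d_0)$.

Define four sets of universal variables:
$$V_1=Z^2\cup Z^3\cup W,\quad V_2=Z^1\cup Z^3\cup W,\quad V_3=Z^1\cup Z^2\cup x,\quad V_4=x'.$$
Assign a set of *hosts* to each existential variable as follows.

| variable | $v_a$ | $r_{a,b}$ | $p$ | $c_i$ | $c'_i$ |
|---|---|---|---|---|---|
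| hosts | $[3]\setminus\{a\}$ | $[3]\setminus\{a,b\}$ | $\{1,2\}$ | $\{1,2,3\}$ | $\{4\}$ |

Replace the dependency set of each variable by the intersection of the sets $V_h$ over its hosts $h$. The only effect is that $W$ shrinks to $x$ for $v_1$, $v_2$, $r_{1,2}$ and $r_{2,1}$. By Lemma 10(2), the formula is still equivalent to the colouring instance.

In every clause we can choose distinct hosts for the existential variables. Each variable $r_{a,b}$ has only one host, and for the others we choose:

- host $b$ for the $v$-variable in (R2) and (R3), and host $a$ for it in (R4);
- host 1 for $p$ in (R5);
- host $i$ for $c_i$ in (C1);
- hosts $1,3,4$ for $p,c_i,c'_i$ in (C2) and (C3).

The new formula has existential variables $F_1,\dots,F_4$. The variable $F_h$ depends on $V_h$ and on a set $I_h$ of four new universal variables. Identify the sixteen assignments to $I_h$ with the old existential variables, so that "$I_h\ne y$" is a clause of size four. In each clause, replace a literal $y$ with chosen host $h$ by $F_h\vee(I_h\ne y)$, and a literal $\bar y$ by $\bar F_h\vee(I_h\ne y)$. For each $y$ and each ordered pair of distinct hosts $h,h'$ of $y$, add the clause
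$$(I_h\ne y)\vee(I_{h'}\ne y)\vee\bar F_h\vee F_{h'}.$$

An old model gives a new one: let $F_h$ take the value of $y$ whenever $I_h=y$ and $h$ hosts $y$. Conversely, consider a new model. The added clauses force the restrictions of $F_h$ to $I_h=y$ to be the same function for all hosts $h$ of $y$. This function thus depends only on the intersection of the corresponding sets $V_h$, and we use it for $y$. The hosts chosen in a clause are distinct, so their selectors can be set simultaneously. Hence every old clause holds. After padding as before, this proves the first statement.

For the second statement, we may assume that $f$ is increasing. Our formulas have clause size at most $C'd_0$ for a constant $C'$. There is an $i$ such that $f(C'd_0)\le A_i(d_0)$ for all large $d_0$. Since $A_{d_0-2}(3)\ge d_0$, for large $d_0$ we get from (1) that
$$f(C'd_0)\le A_i(d_0)\le A_{d_0-3}\bigl(A_{d_0-2}(3)\bigr)=A_{d_0-1}(3)<4n.$$
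So the algorithm would solve Succinct 3-Colouring in polynomial time, contradicting $\mathrm P\ne\mathrm{NEXP}$. ∎

## 6 Discussion

Few existential variables and short clauses make DQBF fixed-parameter tractable, as Eriksson et al. [5] anticipated. The bounds, however, are very different from those for QBF, where their algorithm remains much faster than ours. Theorem 15 shows that no modification of their elimination step can handle Henkin quantifiers with a primitive recursive blow-up. On the positive side, Lemma 1 holds for any number of existential variables, so dominant assignments may be useful in preprocessing.

The kernel bound is tight for all $d\ge3$, and the running time is tight for all $d\ge4$. For $d=3$ we have determined the nondeterministic time, but one exponential separates our deterministic bounds. By Theorem 12, a $2^{2^{2^{o(k)}}}|\Phi|^{O(1)}$ algorithm would place NEXP in deterministic time $2^{2^{n^{o(1)}}}$. We have also not settled the dependence on $d$ for two or three existential variables.

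A broader question concerns the shape of the prefix. A chain of dependency sets gives a doubly exponential bound, whereas the overlapping sets of Section 5 give an Ackermannian one. Which patterns of dependency sets admit an elementary algorithm? Families in which any two sets are nested or disjoint are a natural first case.

## References

[1] S. Akmal and R. Williams. MAJORITY-3SAT (and related problems) in polynomial time. *FOCS*, 2021.

[2] F.-H. Chen, S.-C. Huang, Y.-C. Lu, and T. Tan. Reducing NEXP-complete problems to DQBF. *FMCAD*, 2022.

[3] C. Cheng, L.-H. Fung, J.-H. R. Jiang, F. Slivovsky, and T. Tan. Fine-grained complexity analysis of dependency quantified Boolean formulas. *SAT*, 2025.

[4] M. Cygan et al. *Parameterized Algorithms*. Springer, 2015.

[5] L. Eriksson, V. Lagerkvist, S. Ordyniak, G. Osipov, F. Panolan, and M. Rychlicki. Solving quantified Boolean formulas with few existential variables. *IJCAI*, 2024. arXiv:2405.06485.

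[6] L. Eriksson, V. Lagerkvist, S. Ordyniak, G. Osipov, F. Panolan, and M. Rychlicki. Backdoors for quantified Boolean formulas. arXiv:2604.15927, 2026.

[7] D. Figueira, S. Figueira, S. Schmitz, and Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. *LICS*, 2011.

[8] M. Frick and M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Annals of Pure and Applied Logic* 130, 2004.

[9] L.-H. Fung and T. Tan. On the complexity of $k$-DQBF. *SAT*, 2023.

[10] R. Ganian, T. Peitl, F. Slivovsky, and S. Szeider. Fixed-parameter tractability of dependency QBF with structural parameters. *KR*, 2020.

[11] A. Grigorjew and M. Lampis. $d$-QBF with few existential variables revisited. *SAT*, 2026. arXiv:2603.08826.

[12] M. Kundu, F. Panolan, S. Saurabh, J. Xue, and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

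[13] C. H. Papadimitriou and M. Yannakakis. A note on succinct representations of graphs. *Information and Control* 71, 1986.

[14] G. Peterson, J. Reif, and S. Azhar. Lower bounds for multiplayer noncooperative games of incomplete information. *Computers & Mathematics with Applications* 41, 2001.

[15] D. A. Plaisted and S. Greenbaum. A structure-preserving clause form translation. *Journal of Symbolic Computation* 2, 1986.

[16] S. Schmitz. Complexity hierarchies beyond elementary. *ACM Transactions on Computation Theory* 8, 2016.

[17] J. I. Seiferas, M. J. Fischer, and A. R. Meyer. Separating nondeterministic time complexity classes. *Journal of the ACM* 25, 1978.

[18] C. Scholl and R. Wimmer. Dependency quantified Boolean formulas: An overview of solution methods and applications. *SAT*, 2018.

[19] C. Sinz. Towards an optimal CNF encoding of Boolean cardinality constraints. *CP*, 2005.
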